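\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\cR}{{\cal R}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cN}{{\cal N}}

\begin{document}
\title{Gravitinos in arbitrary backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all ghost-free non-derivative mass terms for the
Rarita-Schwinger field in an arbitrary gravitational and gauge background.
Every globally hyperbolic background admits one for which the field is causal
and has positive norm, but no smooth local extension of the standard mass term
is ghost-free in all weak backgrounds.
\end{abstract}

The spin 3/2 Rarita-Schwinger field is usually studied in backgrounds chosen so
that its consistency conditions hold from the outset. For Einstein spaces,
Nolland \cite{nolland} analysed the Lagrangian with two constant mass terms,
found when it is gauge invariant, and reduced it to a Dirac form. Elsewhere one
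meets negative norms \cite{js} and superluminal propagation \cite{vz}, and the
known results concern particular backgrounds or couplings. There are causal
models in constant electromagnetic fields \cite{pr} and, for Planckian masses,
in Einstein-Maxwell backgrounds \cite{dw,kmns}. The norm is known to be positive
in spatially flat cosmologies \cite{su} and, for the massless field, in a class
of Ricci-flat spacetimes \cite{hs}. Certain families of non-minimal couplings
have been ruled out \cite{dpw,hm}.

In this letter we allow any metric, any gauge field and any Hermitian
non-derivative mass term, with arbitrary dependence on position, in any
dimension $d\ge4$. The background need not have symmetries or satisfy field
equations.

We will find that the field is ghost-free if and only if the mass term comes
from a connection which satisfies the dominant energy condition of the
Witten-Nester argument \cite{witten}. When the condition is strict, a Dirac form
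of the Lagrangian gives a well-posed and causal Cauchy problem. We then
construct a causal theory of positive norm in every globally hyperbolic
background. Its mass term singles out a time direction, and we show that no
smooth local extension of the standard mass term can do the same job.

\medskip

We work on a spin manifold of signature $(-+\cdots+)$, with smooth background
fields. Spinors are Dirac spinors in a unitary representation of the gauge
group, and
$[D_\mu,D_\nu]=\frac14R_{\mu\nu\rho\sigma}\gamma^{\rho\sigma}+iF_{\mu\nu}$.
Spheres have $R>0$. Components refer to an orthonormal frame, in which
$\gamma^i$ is Hermitian and $\gamma^0=-\gamma_0$ is anti-Hermitian. We put
$\bar\chi=\chi^\dagger\gamma_0$ and define $X^\#$ by
$\overline{X\chi}=\bar\chi X^\#$, so that $\gamma^{\mu\#}=-\gamma^\mu$. A causal
covector $\xi$ is called future if $\xi_0>0$. The Lagrangian is
\begin{equation}\label{lag}
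{\cal L}=i\sqrt{-g}\,\bar\psi_\mu(\cR\psi)^\mu,\qquad
(\cR\psi)^\mu=\gamma^{\mu\nu\rho}D_\nu\psi_\rho-M^{\mu\nu}\psi_\nu,
\end{equation}
where the matrices $M^{\mu\nu}$ are subject only to the Hermiticity condition
$M^{\mu\nu\#}=M^{\nu\mu}$. Then
\begin{equation}\label{green}
D_\nu(\bar\phi_\mu\gamma^{\mu\nu\rho}\psi_\rho)
=\bar\phi_\mu(\cR\psi)^\mu-\overline{(\cR\phi)^\mu}\,\psi_\mu .
\end{equation}
The flux of this current through a spacelike hypersurface $\Sigma$, with unit
normal $e_0$, is the inner product that fixes the canonical anticommutator:
\begin{equation}\label{norm}
Q(\phi,\psi)=\int_\Sigma q(\phi,\psi),\qquad
q(\phi,\psi)=-\phi_i^\dagger\gamma^{ij}\psi_j .
\end{equation}
We write $q(\psi)=q(\psi,\psi)$, and similarly for other forms, and use
$\|\cdot\|$ for $L^2$ norms on $\Sigma$. The map $\pi^i=\gamma^{ij}\psi_j$ has
the inverse $\psi_i=-\pi_i+\gamma_i\gamma_j\pi^j/(d-2)$, so $q$ is
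non-degenerate, and
\begin{equation}\label{q}
q(\psi)=\sum_i|\psi_i|^2-|\gamma^i\psi_i|^2
=\sum_i|\pi^i|^2-\frac{|\gamma_i\pi^i|^2}{d-2}.
\end{equation}

The equation $(\cR\psi)^0=0$ is a constraint on the initial data. Define a
connection $\nabla_i=D_i+B_i$ along $\Sigma$ by
$\gamma^{ij}B_j=(\gamma_0M^{0i})^\dagger$. After an integration by parts the
constraint reads
\begin{equation}\label{con}
Q(\nabla\eta,\psi)=\int_\Sigma\bar\eta M^{00}\psi_0
\qquad\hbox{for all smooth }\eta .
\end{equation}
By {\em data} we mean square-integrable solutions of (\ref{con}) with compact
support. We call (\ref{lag}) {\em ghost-free} if every point of every spacelike
$\Sigma$ has a neighbourhood in $\Sigma$ such that $Q\ge0$ for all data
supported there. A theory that fails this test could avoid negative norms only
by imposing further restrictions on its data, and we do not count such theories
as consistent.

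\medskip

To find the necessary conditions we construct oscillating approximate data and
correct them. Let $U\subset\Sigma$ be a small coordinate ball, $x$ one of the
coordinates, and $\rho$ a smooth spinor of compact support in $U$. The
functional $\eta\mapsto\int e^{i\omega x}\eta^\dagger\rho$ has norm
$O(1/\omega)$ on $H^1(U)$. The kernel of $\nabla$ in $U$ is finite-dimensional,
and by Rellich's theorem the $H^1$ distance from $\eta$ to this kernel is at
most $C\|\nabla\eta\|$. So if the functional vanishes on the kernel, the Riesz
theorem and the non-degeneracy of $q$ give $\beta_i\in L^2(U)$ with
\begin{equation}\label{corr}
\int e^{i\omega x}\eta^\dagger\rho=Q(\nabla\eta,\beta),\qquad
\|\beta\|=O(1/\omega).
\end{equation}
We extend $\beta$ by zero and put $\beta_0=0$.

Suppose first that $M^{00}\zeta\ne0$ at some point, for some spinor $\zeta$.
Near that point solve
$i(\partial_ix)\gamma^{ij}\varphi_j=\gamma_0M^{00}\zeta$ algebraically for
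$\varphi$. Adding $(\partial_jx)\chi$ to $\varphi_j$ preserves this equation and
changes $q(\varphi)$ by $2\,{\rm Re}(i\bar\chi M^{00}\zeta)$, so we can arrange
that $q(\varphi)<0$ in $U$. For a test function $f$ put
\[
\psi_j=fe^{i\omega x}\varphi_j,\qquad\psi_0=\omega fe^{i\omega x}\zeta .
\]
The terms of order $\omega$ cancel in $(\cR\psi)^0$, so the error in (\ref{con})
is a functional of the above kind. Let $f$ range over a fixed space of large
finite dimension. Vanishing on the kernel of $\nabla$ imposes a bounded number
of linear conditions on $f$. When they hold, $\psi-\beta$ satisfies (\ref{con}),
and for large $\omega$
\[
Q(\psi-\beta)=\int|f|^2q(\varphi)+O(1/\omega)\|f\|^2<0 .
\]
Hence a ghost-free theory has $M^{00}=0$ for every timelike normal, which means
that $M^{\mu\nu}=-M^{\nu\mu}$.

Now $\gamma_0M^{0i}$ is Hermitian. Stokes' theorem for the two-form
$\bar\eta(\gamma^{\mu\nu\rho}D_\rho+M^{\mu\nu})\chi$ gives, on a region
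$U\subset\Sigma$ with outward normal $\nu_i$,
\begin{equation}\label{wit}
\int_Uq(\nabla\eta,\nabla\chi)=-\int_Ue(\eta,\chi)
-\oint_{\partial U}\nu_i\,\eta^\dagger\gamma^{ij}\nabla_j\chi,
\end{equation}
where
\[
e(\eta,\chi)=\bar\eta K^0\chi-q(B\eta,B\chi),\qquad
K^\mu=-\tfrac12\gamma^{\mu\nu\rho}[D_\nu,D_\rho]-D_\nu M^{\mu\nu}.
\]
Take $\psi=\nabla(e^{i\omega x}\chi)$ with $\chi$ compactly supported in $U$.
Since $e$ contains no derivatives of its arguments, (\ref{corr}) applies to the
functional $Q(\nabla\eta,\psi)$, which clearly vanishes on the kernel of
$\nabla$. Choosing $\eta=e^{i\omega x}\chi$ shows that $Q(\psi,\beta)=Q(\psi)$,
so the data $\psi-\beta$ have
\[
Q(\psi-\beta)=Q(\beta)-Q(\psi)=\int e(\chi)+O(1/\omega^2).
\]
Thus we must also have $e\ge0$ at every point and for every timelike normal.

This inequality restricts the form of $M$. For a covector $\xi$ put
\[
V^\mu=\xi_\nu M^{\nu\mu}\chi,\qquad
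S(\xi)=\bar V_\mu\slashed\xi V^\mu
-\frac1{d-2}\,\overline{\gamma\cdot V}\,\slashed\xi\,\gamma\cdot V .
\]
By (\ref{q}), $S(\xi)=q(B\chi)$ when $\xi$ is the unit normal. So $e\ge0$ says
that $S(\xi)\le-\xi^2\,\bar\chi\,\xi\cdot K\chi$ for all future timelike $\xi$.
In the limit, $S(k)\le0$ for all future null $k$.

Choose a frame with $k=e^0-e^z$, and let $a,b$ label the $d-2$ transverse
directions. The projectors $P_\pm=\frac12(1\mp\gamma_0\gamma^z)$ commute with
$\gamma^a$, and $\gamma_0\slashed k=2P_+$. We write $\chi^\pm=P_\pm\chi$. Since
$k\cdot V=0$ we have $(\gamma\cdot V)^+=\gamma_aV^{a+}$, and
\begin{equation}\label{null}
S(k)=2\sum_a\Bigl|V^{a+}-\frac1{d-2}\gamma^a\gamma_bV^{b+}\Bigr|^2 .
\end{equation}
The $\gamma$-traceless part of $V^{a+}$ must therefore vanish.

There is a unique decomposition
$M^{\mu\nu}=\gamma^{\mu\nu\rho}A_\rho+w^{\mu\nu}$ with
$\gamma_\mu w^{\mu\nu}=0$, because
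$\gamma_\mu M^{\mu\nu}=(d-2)\gamma^{\nu\rho}A_\rho$ can be solved for $A$. The
first term contributes a pure trace to $V^{a+}$, since
$\slashed k\,k_\nu\gamma^{\nu a\rho}=-\gamma^a\slashed k\,k^\rho$. The second
contributes a traceless part. It follows that the quadratic polynomial
$p^\mu(k)=\slashed k\,k_\nu w^{\nu\mu}$ is proportional to $k^\mu$ on the light
cone, so that for all $k$
\[
p^\mu k^\rho-p^\rho k^\mu=k^2L^{\mu\rho}
\]
with $L$ linear in $k$. Also $k\cdot p=0$, and $p$ is annihilated by the wave
operator in $k$. Contracting with $k_\rho$ gives $k_\rho L^{\mu\rho}=p^\mu$.
Applying the wave operator first and then contracting gives
$6p^\mu=(2d+4)k_\rho L^{\mu\rho}$. Hence $p=0$, and so $w=0$.

We conclude that
\begin{equation}\label{conn}
M^{\mu\nu}=\gamma^{\mu\nu\rho}A_\rho=-A_\rho^\#\gamma^{\mu\nu\rho},\qquad
(\cR\psi)^\mu=\gamma^{\mu\nu\rho}\cD_\nu\psi_\rho,\qquad\cD_\mu=D_\mu+A_\mu .
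\end{equation}
Then $\nabla_i=\cD_i$ and $e(\eta,\chi)=\bar\eta E^0\chi$, where
\begin{align}\label{E}
E^\mu&=-\tfrac12\gamma^{\mu\nu\rho}[\cD_\nu,\cD_\rho]\nonumber\\
&=-\tfrac12G^{\mu\nu}\gamma_\nu-\tfrac i2\gamma^{\mu\nu\rho}F_{\nu\rho}
-\gamma^{\mu\nu\rho}(D_\nu A_\rho+A_\nu A_\rho)
\end{align}
and $G_{\mu\nu}$ is the Einstein tensor. Equation (\ref{wit}) becomes the
integral of the Witten-Nester identity
\begin{equation}\label{nester}
D_\nu(\bar\eta\gamma^{\mu\nu\rho}\cD_\rho\chi)
=\overline{\cD_\nu\eta}\,\gamma^{\mu\nu\rho}\cD_\rho\chi-\bar\eta E^\mu\chi .
\end{equation}
Nozawa and Shiromizu \cite{ns} obtained this identity for a general connection
by postulating the Hermiticity condition in (\ref{conn}), in their study of
positive mass theorems. We call $E$ {\em dominant} if
$\bar\chi\,\xi\cdot E\chi\ge0$ for all future timelike $\xi$, and {\em strictly
dominant} if the inequality is strict for $\chi\ne0$.

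\medskip

For the converse assume (\ref{conn}) with $E$ dominant, and let
$W=\gamma^i\cD_i$ be Witten's operator. Data are $Q$-orthogonal to every
$\cD\chi$, so
\begin{equation}\label{key}
Q(\psi)=\|\psi-\cD\chi\|^2-\|\gamma^i\psi_i-W\chi\|^2-Q(\cD\chi).
\end{equation}
It is enough to solve $W\chi=\gamma^i\psi_i$ in a small ball, with a boundary
term in (\ref{wit}) that contributes non-positively to $Q(\cD\chi)$.

Rescale the ball to unit radius. As the original radius tends to zero, the
coefficients of $\cD_i$ and of the measure tend in $C^1$ to their flat values.
Let $X\subset H^1$ consist of the restrictions to the ball of the decaying
solutions of $\gamma^i\partial_i\chi=\sigma$ in flat space, with $\sigma\in L^2$
supported in the ball. Then $\gamma^i\partial_i$ is an isomorphism from $X$ to
$L^2$, and hence so is $W$ for small radius. In flat space $q(\partial\chi)$
integrates to zero by Plancherel's theorem, so the flat boundary term is
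\[
-\int_{\rm exterior}|\partial\chi|^2\le-\kappa\|\chi\|^2_{H^{1/2}(\partial U)},
\qquad\kappa>0,
\]
by the Hardy and trace inequalities. The boundary term contains only tangential
derivatives. The true one therefore differs from the flat one by
$o(1)\|\chi\|^2_{H^{1/2}(\partial U)}$ and is also non-positive. We have proved
the following.

{\em (I) The Lagrangian (\ref{lag}) is ghost-free if and only if $M$ has the
form (\ref{conn}) and $E$ is dominant.}

The identity (\ref{key}) also controls data of large support. Stokes' theorem
for $\bar\eta\gamma^{\mu\nu}\chi$ shows that $\gamma^iD_i$ is formally
anti-Hermitian. If $\Sigma$ is compact without boundary, $W$ therefore has index
zero, and by (\ref{wit}) its kernel consists of the spinors with $\cD_i\chi=0$.
Each solution of $W^\dagger\sigma=0$ gives data $\psi_i=\gamma_i\sigma$ of
negative norm, while $Q\ge0$ whenever $\gamma^i\psi_i$ is in the range of $W$.
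So the number of negative directions of $Q$ equals the number of independent
parallel spinors on $\Sigma$. This accounts for the failure of positivity found
on the flat torus in \cite{hs}. For strictly dominant $E$ there are no parallel
spinors, and $W$ is onto.

Suppose instead that $\Sigma$ is complete and that the Hermitian part of
$\gamma^iA_i$ is everywhere positive definite, or everywhere negative definite.
If $\sigma\in L^2$ satisfies $W^\dagger\sigma=0$, it is smooth, and for any
compactly supported real function $\theta$
\[
{\rm Re}\int\theta^2\sigma^\dagger\gamma^iA_i\sigma
=-\int\theta\,(\partial_i\theta)\,\sigma^\dagger\gamma^i\sigma .
\]
Completeness lets us take $\theta\to1$ with $\sup|\partial\theta|\to0$, so
$\sigma=0$. Thus $W$ maps compactly supported spinors onto a dense subspace of
$L^2$.

In either case, for strictly dominant $E$, we can choose compactly supported
$\chi_n$ with $W\chi_n\to\gamma^i\psi_i$, and then
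\begin{equation}\label{pos}
Q(\psi)=\lim_{n\to\infty}
\Bigl(\|\psi-\cD\chi_n\|^2+\int\bar\chi_nE^0\chi_n\Bigr).
\end{equation}
If this vanishes, then $\chi_n\to0$ locally in $L^2$ and $\cD\chi_n\to\psi$, so
$\psi_i=0$. Hence $Q$ is positive definite.

\medskip

We turn to the dynamics, assuming that spacetime is globally hyperbolic and $E$
is strictly dominant. Let $\delta f=-D_\mu f^\mu+A_\mu^\#f^\mu$ be the formal
adjoint of $\cD$. The definition (\ref{E}) and its adjoint give
\begin{equation}\label{noether}
(\cR\cD\chi)^\mu=-E^\mu\chi,\qquad\delta\cR\psi=E^\mu\psi_\mu .
\end{equation}
We introduce a Stueckelberg spinor, as in \cite{rahman,kmns}, together with the
Feynman gauge variables of \cite{endo}:
\[
\psi_\mu=\hat\phi_\mu+\cD_\mu\chi,\qquad
\hat\phi_\mu=\phi_\mu-\frac1{d-2}\gamma_\mu\gamma\cdot\phi,\qquad
b=\frac{d-2}4\,\slashed D\,\gamma\cdot\hat\phi .
\]
The inverse relation is $\phi=T\hat\phi$ with
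$T_\mu{}^\nu=\delta_\mu^\nu-\frac12\gamma_\mu\gamma^\nu$, and the Clifford
algebra gives
\[
(T\slashed DT)^{\mu\rho}=\gamma^{\mu\nu\rho}D_\nu
-\frac{d-2}4\gamma^\mu\slashed D\gamma^\rho .
\]
Adding the gauge-fixing term $-i\sqrt{-g}\,\bar{\hat\phi}_\mu\gamma^\mu b$
therefore puts (\ref{lag}) in the Dirac form
\begin{equation}\label{dirac}
{\cal L}=i\sqrt{-g}\,\bigl[\bar\phi^\mu\slashed D\phi_\mu
+\bar\chi E^\mu\cD_\mu\chi-\bar{\hat\phi}_\mu M^{\mu\nu}\hat\phi_\nu
+\bar\chi E^\mu\hat\phi_\mu-\bar{\hat\phi}_\mu E^\mu\chi\bigr].
\end{equation}
With a source $f^\mu$ for $\psi_\mu$, its equations are
\begin{equation}\label{eom}
(\cR\psi)^\mu-\gamma^\mu b=f^\mu,\qquad E^\mu\psi_\mu=\delta f .
\end{equation}

Multiply the first equation by $\gamma_0T^{-1}$ and the second by $\gamma_0$,
taking for $e_0$ any global unit timelike field. The principal symbol on
$(\phi,\chi)$ is then ${\rm diag}(\gamma_0\slashed\xi,\gamma_0\,\xi\cdot E)$. It
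is Hermitian for the norm $\sum_\mu|\phi_\mu|^2+|\chi|^2$, and positive definite
for every future timelike $\xi$. On a globally hyperbolic spacetime, a
first-order system with these two properties has a unique smooth solution for
smooth initial values on a spacelike Cauchy surface, propagates within the light
cones, and has retarded and advanced Green operators \cite{baer}.

It remains to remove $b$. Applying $\delta$ to the first of (\ref{eom}), and
using the second with (\ref{noether}), we get
\[
\slashed Db=A_\mu^\#\gamma^\mu b .
\]
So $b=0$ if it vanishes on one Cauchy surface. This holds for the retarded and
advanced solutions with compactly supported $f$, which thus define operators
$\Delta_\pm$ with $\cR\Delta_\pm f=f$ and causal support. For the Cauchy problem
put $f=0$, and take $\hat\phi_i=\psi_i$, $\hat\phi_0=0$, $\chi=0$ on $\Sigma$.
The constraint $(\cR\psi)^0=0$ then says precisely that $b=0$ on $\Sigma$.

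For uniqueness, apply (\ref{green}) to $\Delta_\mp f$ and a solution $\psi$,
on the future or past of $\Sigma$. If $\psi_i=0$ on $\Sigma$ the flux vanishes,
so $\psi$ is orthogonal to every $f$ and is zero. In particular
$\Delta_\pm\cR f=f$. The same identity gives
$Q(\Delta f,\Delta f')=\int\overline{\Delta f}\cdot f'$ for
$\Delta=\Delta_+-\Delta_-$, so the anticommutator vanishes at spacelike
separation. As $Q$ is conserved, (\ref{pos}) need only be applied on one
surface.

{\em (II) If spacetime is globally hyperbolic and $E$ is strictly dominant,
$\cR$ has unique retarded and advanced Green operators. Any smooth $\psi_i$
satisfying the constraint on a spacelike Cauchy surface determines a unique
solution, which propagates causally, so the degrees of freedom are those of the
free massive field. The norm is positive definite if some such surface is
compact, or is complete with the Hermitian part of $\gamma^iA_i$ definite.}

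\medskip

Consider the mass term of \cite{nolland},
$M^{\mu\nu}=m\gamma^{\mu\nu}+\bar mg^{\mu\nu}$, with real constants and $F=0$.
By (I) it is never ghost-free when $\bar m\ne0$. When $\bar m=0$ we have
$A_\mu=m\gamma_\mu/(d-2)$ and
\begin{equation}\label{min}
E^\mu=-\frac12\Bigl(G^{\mu\nu}-\frac{2(d-1)}{d-2}m^2g^{\mu\nu}\Bigr)\gamma_\nu .
\end{equation}
The theory is ghost-free exactly when the tensor in brackets obeys the ordinary
dominant energy condition. On an Einstein space this reads
$m^2\ge-(d-2)^2R/[4d(d-1)]$, the bound known for constant curvature \cite{dw}.
Equality means $E=0$, which by (\ref{noether}) is the gauge invariance of
\cite{nolland}, where $R$ has the opposite sign. But the Einstein condition is
not needed. For any $m\ne0$, the field is causal with positive norm in every
globally hyperbolic spacetime that obeys the dominant energy condition and has a
complete Cauchy surface. This does not conflict with \cite{hm}, which requires
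an invertible principal symbol off the light cone and so excludes (\ref{lag}).

To treat a general background, take a unit timelike field $u=e_0$, a positive
function $m$ and a constant $0\le c<1$, and put
\begin{equation}\label{slow}
A_\mu=\frac m{d-2}\Bigl(\gamma_\mu+\frac{(d-1)(1-c)}2\,u_\mu\slashed u\Bigr).
\end{equation}
Mass terms of this type describe the gravitino in a fluid \cite{slow}. The
Hermiticity condition in (\ref{conn}) holds because $A_\mu$ is $\gamma^\nu$
contracted with a real symmetric tensor. Direct multiplication gives
\[
-\gamma^{\mu\nu\rho}A_\nu A_\rho=\frac{d-1}{d-2}\,m^2\,(\gamma^0,\,c\gamma^i).
\]
Hence for future causal $\xi$ with $\xi_0=1$,
\begin{equation}\label{bound}
\bar\chi\,\xi\cdot E\chi\ge\Bigl[\frac{d-1}{d-2}(1-c)m^2
-C\bigl(|G|+|F|+|\partial m|+m|Du|\bigr)\Bigr]|\chi|^2,
\end{equation}
where the norms are taken in the frame of $u$ and $C$ depends only on $d$.

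Let $\theta_j$ be a locally finite partition of unity with compact supports, and
put $1/m=\sum_j\varepsilon_j\theta_j$. For small enough $\varepsilon_j>0$, both
$1/m$ and $|\partial(1/m)|$ are less than any prescribed positive continuous
function. Dividing (\ref{bound}) by $m^2$, we see that $E$ can always be made
strictly dominant. If $u$ is normal to a Cauchy surface $\Sigma$, then
$\gamma^iA_i=(d-1)m/(d-2)>0$ there, so all of (II) applies when $\Sigma$ is
complete.

Completeness can always be arranged. A smooth spacelike Cauchy surface exists
\cite{bs}, and every Riemannian metric is conformal to a complete one \cite{no},
so we may carry out the construction for a suitable $g'=\Omega^2g$. Rescaling
the one-form by $\psi=\Omega^{(d-3)/2}\psi'$ turns the resulting Lagrangian into
one of the form (\ref{lag}) for $g$, with another Hermitian $M$. The light
cones, the constraint and $Q$ are unchanged.

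{\em (III) On every globally hyperbolic spin manifold, with any gauge field,
there is a mass term for which (\ref{lag}) has a well-posed causal Cauchy
problem, the correct degrees of freedom and a positive definite norm.}

In four-dimensional flat space we may take $m$ and $u$ constant. The term in
$\xi\cdot E$ containing an electromagnetic field has norm at most
$2|{\bf B}|+|{\bf E}|$, where the charge is absorbed in the fields. So the
single mass term (\ref{slow}) removes the difficulties of \cite{js,vz} for all
fields with
\[
2|{\bf B}|+|{\bf E}|<\tfrac32(1-c)m^2,
\]
however they vary in space and time. For weak fields $c$ can be close to $1$,
where (\ref{slow}) becomes the standard mass term.

\medskip

One would prefer a mass term that is exactly $m\gamma^{\mu\nu}$, with constant
$m\ne0$, wherever the background is trivial. Consider then a family of
backgrounds and mass terms depending smoothly on a parameter $\lambda$. Assume
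that it reduces to the free theory in flat space at $\lambda=0$, and for all
$\lambda$ outside a fixed compact set. Suppose that it is ghost-free for all
small $|\lambda|$, so that (I) applies.

Take the metric to be flat to begin with, and absorb the gauge potential in
$A$. Then $\cD=\cD^{(0)}+\lambda\alpha+O(\lambda^2)$, where
$\cD^{(0)}_\mu=\partial_\mu+m\gamma_\mu/(d-2)$ and $\alpha$ has compact support.
Following the idea of \cite{lv}, we apply (\ref{nester}) on a null surface, here
the plane $\cN$ given by $t=z$. Put $k=dt-dz$, and let the index $v$ denote the
component along $\partial_v=\partial_t+\partial_z$. The matrices
$\Gamma^{\nu\rho}=\gamma_0k_\mu\gamma^{\mu\nu\rho}$ involve only directions
tangent to $\cN$:
\begin{equation}\label{Gamma}
\Gamma^{\nu\rho}X_\nu\psi_\rho=2P_+\gamma^{ab}X_a\psi_b
+\gamma^z\gamma^a(X_v\psi_a-X_a\psi_v).
\end{equation}
Note that $\gamma^z$ exchanges the ranges of $P_\pm$. We write
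\[
q_k(\psi)=-\psi_\nu^\dagger\Gamma^{\nu\rho}\psi_\rho,\qquad
H=\gamma_0\,k\cdot E=-\Gamma^{\nu\rho}\cD_\nu\cD_\rho .
\]
Dominance gives $H\ge0$, and at $\lambda=0$ the matrix $H$ is a multiple of
$P_+$.

Let $\epsilon=e^{mx^1}\zeta$, where $x^1$ is transverse and $\zeta\ne0$ is a
constant spinor with $\zeta^+=0$ and $\gamma^1\zeta=-\zeta$. Then
$\cD^{(0)}_v\epsilon$, $(\cD^{(0)}_a\epsilon)^+$ and
$\gamma^a\cD^{(0)}_a\epsilon$ all vanish, so
\begin{equation}\label{rad}
\Gamma^{\nu\rho}\cD^{(0)}_\rho\epsilon=0 .
\end{equation}
For $\cD=\cD^{(0)}$ and $\eta=\chi=\epsilon$, the contraction of (\ref{nester})
with $k_\mu$ vanishes pointwise. Its left side is a divergence along $\cN$, so
for any $\chi=\epsilon+\lambda\epsilon'$ with $\epsilon'$ of compact support,
\begin{equation}\label{sum}
\int_\cN\bigl[q_k(\cD\chi)+\chi^\dagger H\chi\bigr]=0 .
\end{equation}
Put $\psi'=\alpha\epsilon+\cD^{(0)}\epsilon'$. Equations (\ref{conn}) and
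(\ref{rad}) give $\Gamma^{\nu\rho}\alpha_\nu\cD^{(0)}_\rho\epsilon=0$, and hence
\begin{equation}\label{exp}
q_k(\cD\chi)=\lambda^2q_k(\psi')+O(\lambda^3),\qquad
H\chi=-\lambda\Gamma^{\nu\rho}\cD^{(0)}_\nu\psi'_\rho+O(\lambda^2).
\end{equation}
Finally define
\[
Z^\pm(\psi)=\partial_v\gamma^a\psi_a^\pm-(\gamma^a\partial_a+m)\psi_v^\pm .
\]
By (\ref{Gamma}), the $P_-$ part of $\Gamma^{\nu\rho}\cD^{(0)}_\nu\psi_\rho$ is
$\gamma^zZ^+(\psi)$. If $\psi_a^+=0$, its $P_+$ part is $\gamma^zZ^-(\psi)$. The
operator $\gamma^a\partial_a+m$ has no zero modes of compact support, as one
sees by Fourier transformation. So for compactly supported $\psi$,
\begin{equation}\label{ray}
Z^\pm(\psi)=0\quad\Longrightarrow\quad\int\psi_v^\pm\,dv=0
\ \hbox{ on every generator of }\cN .
\end{equation}

The matrix $P_-HP_-$ is non-negative and vanishes at $\lambda=0$, so its first
derivative in $\lambda$ vanishes there. By (\ref{exp}) with $\epsilon'=0$, this
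gives $Z^+(\alpha\epsilon)=0$. By (\ref{ray}) the spinor
\[
\epsilon'=-\int_{-\infty}^v(\alpha_v\epsilon)^+\,dv
\]
has compact support, and with this choice $\psi_v'^+=0$. Since
$Z^+(\cD^{(0)}\epsilon')$ vanishes identically, we also have $Z^+(\psi')=0$, and
so $\gamma^a\psi_a'^+=0$. Then (\ref{sum}) becomes
\[
2\lambda^2\int_\cN\sum_a|\psi_a'^+|^2+\int_\cN\chi^\dagger H\chi=O(\lambda^3).
\]
Both terms are non-negative. Therefore $\psi_a'^+=0$, and
$H\chi=O(|\lambda|^{3/2})$ in $L^2$ because $H$ is non-negative and bounded.
Comparison with (\ref{exp}) gives $Z^-(\psi')=0$, so $\int\psi'_v\,dv=0$ on
every generator.

Let the background be an electromagnetic potential $\lambda\cA$, and suppose
that $M^{\mu\nu}=m\gamma^{\mu\nu}$ along one generator. On that generator
$\alpha_v=i\cA_v$ and $\epsilon'=0$, so we have shown that
\begin{equation}\label{ab}
\int\cA_v\,dv=0 .
\end{equation}
But take $\cA=\theta(t-z,x^a)\rho(t)\,dt$, where $\theta$ and $\rho$ have
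compact support, $\theta=1$ near the origin and $\int\rho\ne0$. The field
strength vanishes near the generator $x^a=0$, and yet (\ref{ab}) fails.

For a metric $\eta_{\mu\nu}+\lambda h_{\mu\nu}$ with $F=0$, the obstruction
appears at first order. Write
$A_\mu=m\gamma_\mu/(d-2)+\lambda\alpha_\mu+O(\lambda^2)$ in an orthonormal
frame, and hold the frame components of $k$ and $\epsilon$ fixed. As before,
$\epsilon^\dagger H\epsilon$ has no term linear in $\lambda$. By (\ref{E}), that
term is the sum of a multiple of $e^{2mx^1}R^{(1)}_{vv}$ and the flat-space term
linear in $\alpha$. The latter integrates to zero over $\cN$, by (\ref{sum}) and
(\ref{exp}) with $\epsilon'=0$, neither of which uses dominance. The linearized
Ricci tensor is $R^{(1)}_{vv}=-\frac12\partial_a\partial_ah_{vv}$ up to a $v$
derivative, so we need
\[
m^2\int_\cN e^{2mx^1}h_{vv}=0 .
\]
This fails for $h=f\,dt^2$, where $f\ge0$ has compact support and does not
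vanish identically on $\cN$.

{\em (IV) Let $M^{\mu\nu}$ be any smooth function of the curvature, the field
strength and finitely many of their derivatives, equal to $m\gamma^{\mu\nu}$
with $m\ne0$ when these vanish. Then there are arbitrarily weak, compactly
supported gravitational backgrounds in which (\ref{lag}) is not ghost-free. For
a charged field there are also such electromagnetic backgrounds in flat space.}

In particular, the constant-field Lagrangian of \cite{pr} cannot be made
ghost-free in general weak fields by adding mass terms built smoothly from
derivatives of $F$.

\medskip

To summarize, the Einstein condition on a gravitino background can be replaced
by an inequality, the dominance of (\ref{E}), which together with (\ref{conn})
is necessary and sufficient for the absence of local ghosts. The gauge-invariant
gravitino is the extreme case $E=0$. Under strict dominance the Dirac form
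(\ref{dirac}) gives a causal theory, and every globally hyperbolic background
supports such a theory with positive norm. No smooth local extension of the
Lorentz-invariant mass term achieves this in all weak backgrounds.

We have kept the kinetic term fixed and treated the background as external, so
(IV) does not cover derivative couplings, mixing with other fields, or theories
such as supergravity in which field equations restrict the background. We have
also left open the Cauchy problem when $E$ is dominant but not strictly so.

\begin{thebibliography}{99}
\bibitem{nolland} D. Nolland, {\em Gravitinos in non-Ricci-flat backgrounds},
hep-th/0005267.
\bibitem{js} K. Johnson and E. C. G. Sudarshan, Ann. Phys. {\bf 13} (1961) 126.
\bibitem{vz} G. Velo and D. Zwanziger, Phys. Rev. {\bf 186} (1969) 1337.
\bibitem{pr} M. Porrati and R. Rahman, arXiv:0906.1432.
\bibitem{dw} S. Deser and A. Waldron, Nucl. Phys. B {\bf 631} (2002) 369,
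hep-th/0112182; see also hep-th/0103198.
\bibitem{kmns} A. Krawczyk, K. A. Meissner, H. Nicolai and B. Sikorski,
arXiv:2606.17139.
\bibitem{su} A. Schenkel and C. F. Uhlemann, arXiv:1109.2951.
\bibitem{hs} T.-P. Hack and A. Schenkel, arXiv:1205.3484.
\bibitem{dpw} S. Deser, V. Pascalutsa and A. Waldron, Phys. Rev. D {\bf 62}
(2000) 105031, hep-th/0003011.
\bibitem{hm} T.-P. Hack and M. Makedonski, arXiv:1106.6327.
\bibitem{witten} E. Witten, Commun. Math. Phys. {\bf 80} (1981) 381;
J. M. Nester, Phys. Lett. A {\bf 83} (1981) 241. For the relation to
supergravity see G. T. Horowitz and A. Strominger, Phys. Rev. D {\bf 27} (1983)
2793.
\bibitem{ns} M. Nozawa and T. Shiromizu, arXiv:1310.1663.
\bibitem{rahman} R. Rahman, arXiv:1111.3366.
\bibitem{endo} R. Endo, Class. Quantum Grav. {\bf 12} (1995) 1157.
\bibitem{baer} C. B\"ar, {\em Green-hyperbolic operators on globally hyperbolic
spacetimes}, Commun. Math. Phys. {\bf 333} (2015) 1585, Section 5.
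\bibitem{slow} K. Benakli, Y. Oz and G. Policastro, arXiv:1310.5002;
K. Benakli, L. Darm\'e and Y. Oz, arXiv:1407.8321.
\bibitem{bs} A. N. Bernal and M. S\'anchez, Commun. Math. Phys. {\bf 243} (2003)
461.
\bibitem{no} K. Nomizu and H. Ozeki, Proc. Amer. Math. Soc. {\bf 12} (1961) 889.
\bibitem{lv} M. Ludvigsen and J. A. G. Vickers, J. Phys. A {\bf 15} (1982) L67.
\end{thebibliography}

\end{document}
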